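\documentclass{amsart}
\usepackage{amssymb,mathrsfs,array}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}

\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\CC{\mathscr C}
\def\DD{\mathscr D}
\def\PP{\mathscr P}
\def\gen#1{\langle#1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Cuspidal rational torsion of $J_1(Mp^n)$]
{Cuspidal rational torsion of $J_1(Mp^n)$ at regular and irregular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular prime $p$, Yang and Yu determined the $p$-part of the subgroup of $J_1(p^n)$ generated by the cusps over $\infty$. We extend their theorem to every prime $p$ and every tower $X_1(Mp^n)$, from an explicit level on. For odd $p$ we also determine the $p$-part of the whole rational cuspidal divisor class group of $X_1(p^n)$, under a bound on Iwasawa invariants that holds for all regular primes and all $p<2^{31}$.
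\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $N\ge5$, and give the modular curve $X_1(N)$ the model over $\Q$ defined by Fourier expansions at $\infty$. By the Manin--Drinfeld theorem, cuspidal divisors of degree $0$ give torsion points of the Jacobian $J_1(N)$. Two groups of rational points arise in this way. The cusps $a/N$ with $(a,N)=1$, called the \emph{$\infty$-cusps}, are rational, and their differences generate a group $\CC_1^\infty(N)$. The Galois-stable cuspidal divisors give a larger group $\CC_1^\Q(N)$. According to a recent theorem of Najman, Nie, Wei, Zhu and Zou \cite[Theorem 1.2]{NNWZZ}, which our proofs do not use, $\CC_1^\Q(N)$ is the full rational torsion subgroup of $J_1(N)$.

The orders of both groups are known. Kubert and Lang \cite{KL} expressed the relations among cusps through Stickelberger elements and computed $|\CC_1^\infty(p^n)|$ for $p\ge5$. J.~Yu \cite{Yu} treated all levels, and Sun \cite{Sun} studied the growth of cuspidal class numbers in towers. Brunault \cite{Brunault} computed $|\CC_1^\Q(N)|$ from Streng's description \cite{Streng} of the rational modular units, and raised the question of the group structure.

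Less is known about the structure. Yang and J.-D.~Yu \cite{YY} proved a conjecture from \cite{Yang2} that gives the $p$-part of $\CC_1^\infty(p^n)$ when $p$ is regular. They indicated a variant for levels with two prime factors, under a similar hypothesis. They left irregular primes open, and asked whether for such primes the map $\CC_1^\infty(p^{n+1})\to\CC_1^\infty(p^n)$ still has the same kernel on $p$-parts as multiplication by $p^2$.

To state our results, fix a prime $p$ and a positive integer $M$ prime to $p$. Put $q=p$ for odd $p$ and $q=4$ for $p=2$. Let $\ord$ be the valuation with $\ord p=1$, and let $\omega$ be the Teichm\"uller character. For an even character $\chi\ne\omega^{-2}$ of conductor dividing $Mq$, let $\lambda_\chi$ be the $\lambda$-invariant of $L_p(s,\chi\omega^2)$. The sum $\lambda^-=\sum\lambda_\chi$ is the minus $\lambda$-invariant of $\Q(\zeta_{Mq})$. Let $\sigma$ be the number of primes of $\Q(\zeta_{Mp^\infty})^+$ dividing $M$, and set
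$$
\kappa=\lambda^-+|\sigma-1|,\qquad
\epsilon=\begin{cases}1,&M=1,\\0,&M>1.\end{cases}
$$
Write $\CC_n$ for the $p$-part of $\CC_1^\infty(Mp^n)$, and $\pi:\CC_{n+1}\to\CC_n$ for the map induced by the natural covering.

\begin{Theorem}\label{thm1}
Let $p$ and $M$ be arbitrary. Choose $m$ with $q\mid p^m$, $Mp^m\ge5$ and $\phi(p^{m+1}/q)>\kappa-\epsilon$, and put $r=\phi(Mp^m)/2-1-\epsilon$. Then $\CC_m\simeq\prod_{i=1}^r\Z/p^{e_i}\Z$ for some $e_i\ge0$, and for all $n\ge m$,
$$
\CC_n\simeq\prod_{i=1}^r\Z/p^{e_i+2(n-m)}\Z
\times\prod_{k=1}^{n-m}(\Z/p^{2k-1}\Z)^{\kappa}
\times\prod_{k=1}^{n-m-1}(\Z/p^{2k}\Z)^{\frac12\phi(M)(p-1)^2p^{n-k-2}-\kappa}.
$$
Moreover, $\ker\pi=\ker[p^2]$ on $\CC_{n+1}$ for all $n\ge m$.
\end{Theorem}

The theorem of \cite{YY} is the case $M=1$, $\lambda^-=0$. For $M=1$ we can say more.

\begin{Theorem}\label{thm2}
Let $M=1$, let $p\ge5$ be any prime, and let $n\ge1$.
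\begin{enumerate}
\item[(a)] The $p$-rank of $\CC_{n+1}$ is $\phi(p^n)/2-1+\sum_\chi\min(\lambda_\chi,\phi(p^n))$.
\item[(b)] We have $\ker\pi=\ker[p^2]$ on $\CC_{n+1}$ if and only if $\ord B_{2,\chi}\le2$ for every even character $\chi$ of conductor $p^{n+1}$.
\item[(c)] Theorem \ref{thm1} holds for every $m\ge1$ with $\phi(p^m)>\max\lambda_\chi$. The choice $m=\phi(p-1)$ is always allowed. If
\begin{equation}\label{hyp}
\lambda_\chi\le p-2\quad\text{for all }\chi,
\end{equation}
then $m=1$ is allowed, and the $e_i$ are the numbers $e_\chi=\ord B_{2,\chi}$ for the even characters $\chi\ne1,\omega^{-2}$ modulo $p$.
\end{enumerate}
\end{Theorem}

For $p<2^{31}$, Hart, Harvey and Ong \cite{HHO} verified that $\lambda^-$ equals the index of irregularity $i_p$, so that all $\lambda_\chi\le1$. For these primes \eqref{hyp} holds, $\kappa=i_p+1$, and the question of Yang and Yu has a positive answer at every level.

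We now turn to the larger group. If the $p$-part of a finite abelian group $A$ is $\prod\Z/p^{e_i}\Z$ with $e_i\ge1$, put $\type A=\sum t^{e_i}$. Let $\Delta=(1-z)(1-tz)(1-t^2z)(1-tz^3)$, and define polynomials in $t$ by
$$
\sum_{n\ge0}P_nz^n=\frac{t^2z}{(1-z)(1-t^2z)}+\frac{t(1-t)^2z^2}{\Delta},
\qquad
\sum_{n\ge0}Q_nz^n=\frac{t(1-t)z(1-t^2z^3)}{\Delta},
$$
and $S_n(e)=t^e(t^n+t^{n+1}+\dots+t^{2n})-P_n$.

\begin{Theorem}\label{thm3}
Let $M=1$, let $p$ be an odd prime satisfying \eqref{hyp}, and let $n\ge1$. Then
\begin{align*}
\type\CC_1^\Q(p^{n+1})={}&\frac{p-1}2\sum_{j=0}^n\phi(p^j)P_{n-j}+Q_n-t^{2n-\ord3}\\
&+\sum_{\chi:\,\lambda_\chi>0}\bigl(S_n(e_\chi)+(\lambda_\chi-1)S_{n-1}(1)\bigr).
\end{align*}
Without assuming \eqref{hyp}, the coefficients of $t^v$ on the two sides agree whenever $4v\le n-m$, where $m\ge1$ and $p^m\ge\max\lambda_\chi$.
\end{Theorem}

By \cite{NNWZZ}, this is the structure of the $p$-primary part of $J_1(p^{n+1})(\Q)_{\rm tors}$.

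\begin{Example}
We have $P_0=0$, $P_1=t^2$, $P_2=t-t^2+t^3+t^4$, $Q_1=t-t^2$ and $Q_2=t-t^4$. For $p=37$ exactly one $\lambda_\chi$ is positive, and $\lambda_\chi=e_\chi=1$. The theorems give the following types.
$$
\extrarowheight3pt
\begin{array}{c||l|l}\hline\hline
N&\type\CC_1^\infty(N)&\type\CC_1^\Q(N)\\ \hline\hline
3^3&t+t^2&2t+t^2\\ \hline
5^3&t+7t^2+t^3&3t+6t^2+2t^3\\ \hline
37^2&2t+15t^2+t^3&t+16t^2+t^3\\ \hline
37^3&2t+646t^2+2t^3+15t^4+t^5&18t+631t^2+18t^3+16t^4+t^5\\ \hline\hline
\end{array}
$$
\end{Example}

The starting level in Theorem \ref{thm1} cannot be chosen independently of $M$; see the remark in Section \ref{sec:B}. For $M=1$, Theorem \ref{thm2}(a) shows that the formula with $m=1$ is false as soon as some $\lambda_\chi\ge p$. A proof of that formula for all primes would therefore establish $\lambda_\chi<p$, which is an open problem that we do not solve. Below the level $m$ we obtain an explicit presentation of $\CC_n$ (Lemma \ref{lem:theta}), but no closed formula for all elementary divisors. We do not treat $p=2$ in Theorem \ref{thm3}.

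Section \ref{sec:outline} reduces the theorems to six propositions. Section \ref{sec:units} describes the principal divisors. Section \ref{sec:ud} studies the maps that raise and lower the level, and Section \ref{sec:proofs} proves the propositions.

\section{Outline of proofs of the theorems}\label{sec:outline}

\subsection{Notations and conventions}
Dirichlet characters are taken to be primitive, $B_2(x)=\{x\}^2-\{x\}+1/6$, and $x^+=\max(x,0)$. Divisors have coefficients in $\Z_p$. For $n\ge1$ we set
\begin{align*}
G_n&=(\Z/Mp^n\Z)^\times/\pm1,\qquad r_n=|G_n|-1,\\
R_n&=\Z_p[G_n],\text{ where $[a]$ is identified with the cusp }a/(Mp^n),\\
\DD_n&=\text{the elements of degree $0$ in }R_n,\\
\PP_n&=\text{the span of the principal divisors in $\DD_n$, so that }\CC_n=\DD_n/\PP_n,\\
K_n&=\text{the kernel of the projection }\pi:R_{n+1}\to R_n,\\
\iota&=\text{the map $R_n\to R_{n+1}$ sending $[a]$ to $p$ times the sum of its lifts}.
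\end{align*}
Thus $\pi\iota=p^2$. In Lemma \ref{lem:theta} we construct invertible elements $\Theta_n\in\Q_p[G_n]$, compatible under $\pi$. We often omit the subscript, and we put
$$
H_n=K_n/(K_n\cap\Theta K_n).
$$

Let $\Gamma=1+q\Z_p$, with generator $\gamma=1+q$. Identify $\Lambda=\Z_p[[\Gamma]]$ with $\Z_p[[T]]$ by $[\gamma]=1+T$, and put $\Omega_k=(1+T)^{p^k}-1$ and $\Phi_k=\Omega_k/\Omega_{k-1}$. If $M=1$ and $p$ is odd, then $G_1$ has order prime to $p$, and all our modules split according to its characters $\chi$. Each component of $R_{k+1}$ is a copy of
$$
V_k=\Lambda/\Omega_k\Lambda,
$$
on which $\Theta$ acts as the series $f_\chi$ of Theorem \ref{thmC} below.

Let $u:V_{k-1}\to V_k$ be multiplication by $\Phi_k$, and let $d:V_k\to V_{k-1}$ be the projection, with $d=0$ on $V_0$. For fixed $n$, define $\Lambda$-linear endomorphisms of $W=V_0\oplus\dots\oplus V_n$ by
\begin{equation}\label{L}
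Lx=p^s\sum_{i\ge0}u^sd^ix,\qquad
\tilde Lx=Lx+\sum_{k=s}^np^{k+1}u^kd^{n-s}x\qquad(x\in V_{n-s}).
\end{equation}

For $v\ge0$ let $\len_v$ be the linear form on polynomials with $\len_vt^e=\min(v,e)$. For a finitely generated $\Z_p$-module $A$ put $\len_vA=\log_p|A/p^vA|$. If $A$ is finite, this equals $\len_v\type A$, and the coefficient of $t^v$ in $\type A$ is $2\len_vA-\len_{v-1}A-\len_{v+1}A$.

\subsection{Reduction to six propositions}
For Theorems \ref{thm1} and \ref{thm2} we keep the plan of \cite{YY}, which is to compare $\pi$ with $[p^2]$. For $M=1$ and regular $p$ the group $H_n$ vanishes. In general it measures the deviation from the regular pattern.

\begin{Proposition}\label{p:step}
Let $Mp\ge5$ and $n\ge1$. Then
$$
\CC_{n+1}/p^2\CC_{n+1}\simeq(\Z/p\Z)^\epsilon\times(\Z/p^2\Z)^{r_n-\epsilon}\times H_n/p^2H_n.
$$
On $\CC_{n+1}$ we have $\ker[p^2]\subset\ker\pi$ and $\ker\pi/\ker[p^2]\simeq p^2H_n$.
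\end{Proposition}

\begin{Proposition}\label{p:H}
If $M=1$ and $p\ge5$, then $H_n\simeq\prod_{\chi\ne\omega^{-2}}\Lambda/(\Phi_n,f_\chi)$. If $M>1$, $q\mid p^n$ and $\phi(p^{n+1}/q)>\kappa$, then $H_n\simeq(\Z/p\Z)^\kappa$.
\end{Proposition}

Theorem \ref{thm3} requires a different method. We present the group by means of $L$ and then count its characters of each order. In the next four propositions $M=1$, $p$ is odd and $n\ge1$.

\begin{Proposition}\label{p:pres}
Put $A_1=W/(W\cap f_1\tilde LW)$, and $A_\chi=W/(W\cap f_\chi LW)$ for even $\chi\ne1$ modulo $p$. There is a surjection $A_1\to\Z/p^{2n-\ord3}\Z$, with kernel $A_1^0$, such that the $p$-part of $\CC_1^\Q(p^{n+1})$ is isomorphic to $A_1^0\times\prod_{\chi\ne1}A_\chi$.
\end{Proposition}

\begin{Proposition}\label{p:unit}
The groups $\coker L$ and $\coker\tilde L$ are finite, and both have type $\sum_{j=0}^n\phi(p^j)P_{n-j}$.
\end{Proposition}

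\begin{Proposition}\label{p:zero}
Let $f$ be a distinguished polynomial of degree $\lambda\ge1$, prime to $\Omega_n$, and let $e=\ord f(0)$. If $\lambda\le p-2$, then
$$
\type\coker(fL)=\type\coker L+S_n(e)+(\lambda-1)S_{n-1}(1).
$$
If we only know that $\lambda\le p^m$ with $m\ge1$, the coefficients of $t^v$ agree for $4v\le n-m$.
\end{Proposition}

\begin{Proposition}\label{p:pole}
Let $f=T-a$ with $\ord a=1$, and let $A$ be $\coker L$ or $\coker\tilde L$. Then $\type(fA)=\type A+Q_n$.
\end{Proposition}

Granting the propositions, we prove the theorems.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
For $M=1$ and $p\le3$, Theorem \ref{thm1} is contained in \cite[Theorem 1 and Section 2.2]{YY}. Assume $Mp\ge5$.

Let $M=1$. The ring $\Lambda/\Phi_n\Lambda=\Z_p[\zeta_{p^n}]$ has ramification index $\phi(p^n)$. Hence $\Lambda/(\Phi_n,f_\chi)$ has $p$-rank $\min(\lambda_\chi,\phi(p^n))$, and it is $(\Z/p\Z)^{\lambda_\chi}$ if $\lambda_\chi<\phi(p^n)$. It is killed by $p^2$ exactly when $\ord f_\chi(\zeta_{p^n}-1)\le2$. The values of $f_{\omega^{-2}}$ have negative valuation. So Propositions \ref{p:step} and \ref{p:H} give parts (a) and (b) of Theorem \ref{thm2}.

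Now let $M$ be arbitrary, let $m$ be as in Theorem \ref{thm1} or Theorem \ref{thm2}(c), and let $n\ge m$. In either case $H_n\simeq(\Z/p\Z)^{\kappa-\epsilon}$. By Proposition \ref{p:step}, $\ker\pi=\ker[p^2]$, and hence $p^2\CC_{n+1}\simeq\CC_n$. Moreover, $\CC_{n+1}$ has $\kappa$ cyclic factors of order $p$ and $r_n-\epsilon$ of larger order. The exponents of the larger factors are therefore those of $\CC_n$, padded with zeros to a list of length $r_n-\epsilon$ and then increased by $2$. For $n>m$ the number of zeros is $r_n-r_{n-1}-\kappa$. The formula of Theorem \ref{thm1} follows by induction.

Finally, let $M=1$. Angl\`es \cite[Theorem 4.5]{Angles} proved that $\lambda_\chi<((p-1)/2)^{\phi(p-1)}$, so $m=\phi(p-1)$ is allowed. Lemma \ref{lem:theta} gives $\CC_1\simeq\prod_{\chi\ne1,\omega^{-2}}\Z_p/B_{2,\chi}\Z_p$, which completes (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
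We apply Theorem \ref{thmC} to each of the $(p-1)/2$ groups $A_\chi$. If $\chi\ne\omega^{-2}$ and $\lambda_\chi=0$, then $f_\chi$ is a unit and Proposition \ref{p:unit} applies. This includes $\chi=1$ when $p\ge5$, because $f_1(0)=(1-p)/24$. If $\lambda_\chi>0$, Proposition \ref{p:zero} applies with $e=e_\chi$. If $\chi=\omega^{-2}$, then $f_\chi$ is a unit divided by a polynomial $f$ as in Proposition \ref{p:pole}. Multiplication by $f$ identifies $A_\chi$ with $f\coker L$, or with $f\coker\tilde L$ when $p=3$.

For $n\ge1$ the leading terms of $P_n$ and $Q_n$ are $t^{2n}$ and $-t^{2n}$. Thus $A_1$ is killed by $p^{2n-\ord3}$, and the surjection in Proposition \ref{p:pres} splits. Passing to $A_1^0$ subtracts $t^{2n-\ord3}$ from the type. Summing over $\chi$ gives the theorem.
\end{proof}

\section{Modular units and Stickelberger elements}\label{sec:units}

\subsection{Siegel functions}
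For $0<g<N$ and $q_\tau=e^{2\pi i\tau}$, let
$$
E_g=q_\tau^{NB_2(g/N)/2}\prod_{k\ge1}(1-q_\tau^{(k-1)N+g})(1-q_\tau^{kN-g}).
$$
By \cite[Lemma 2]{Yang1}, the order of $E_g$ at a cusp $a/c$ in lowest terms is
\begin{equation}\label{order}
\tfrac12(c,N)B_2\bigl(ag/(c,N)\bigr).
\end{equation}
In the next two theorems $N\ge5$, functions are taken up to constant factors, and $g$ runs over $1\le g\le N/2$.

\begin{theorem}[{\cite[Theorem 4]{Yu}; see \cite[Section 3.1]{YY}}]\label{thmA}
The functions on $X_1(N)$ with divisor supported on the $\infty$-cusps are the products $\prod E_g^{e_g}$ such that $\sum g^2e_g\equiv0\bmod(2,N)N$, and $\sum_{g\equiv\pm a\bmod N/\ell}e_g=0$ for all $a$ and all primes $\ell\mid N$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Streng}}]\label{thmB}
The modular units on $X_1(N)$ defined over $\Q$ are the products $\prod E_g^{e_g}$ such that $\sum g^2e_g\equiv0\bmod(2,N)N$ and $\sum e_g\equiv0\bmod12$.
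\end{theorem}

\begin{Lemma}\label{lem:int}
In Theorem \ref{thmA}, and for odd $N$ in Theorem \ref{thmB}, the congruences may be replaced by the condition that the orders at all cusps be integers.
\end{Lemma}

\begin{proof}
Integrality is clearly necessary. The orders at $0$ and $\infty$ are $\frac1{12}\sum e_g$ and $\sum e_g\frac{g(g-N)}{2N}+\frac N{12}\sum e_g$. For odd $N$, their integrality implies the congruences. If $N$ is even, then some $N/\ell$ is even. The linear conditions of Theorem \ref{thmA} then give $\sum e_g=0$ and $2\mid\sum ge_g$, and the same conclusion follows.
\end{proof}

\subsection{Principal divisors on the $\infty$-cusps}
The next lemma is a form of the Stickelberger description of Kubert, Lang and Yu that is adapted to towers. We use the distribution relation
\begin{equation}\label{dist}
\sum_{b\bmod k}B_2(x+b/k)=k^{-1}B_2(kx).
\end{equation}

\begin{Lemma}\label{lem:theta}
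Let $Mp\ge3$. There are $\Theta_n\in\Q_p[G_n]$ with $\pi\Theta_{n+1}=\Theta_n$ and the following properties.
\begin{enumerate}
\item[(a)] For every character $\chi$ of $G_n$, the number $\chi(\Theta_n)$ is a $p$-adic unit times
$$
\tfrac14(1-p\chi(p))B_{2,\chi}\prod_{\ell\mid M}(1-\ell^2\chi(\ell))\ne0.
$$
\item[(b)] If $M>1$, then $\Theta_n\in R_n$. If $M=1$, then $\Theta_n=\frac{p^n}2\sum_{a\in G_n}B_2(a/p^n)[a]$, and the unit in {\rm(a)} is $1$.
\item[(c)] If $Mp\ge5$, then $\PP_n=\DD_n\cap\Theta_nI_n$, where
$$
I_1=\DD_1,\qquad I_{n+1}=K_n+\iota I_n=\pi^{-1}(p^2I_n).
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $N=Mp^n$, and write $\gen g$ for the basis elements of $\Z_p[\Z/N\Z]$. Define a linear map by
$$
\delta\gen g=\frac N2\sum_{a\in G_n}B_2(ag/N)[a].
$$
Then $\delta\gen{cg}=[c]^{-1}\delta\gen g$ for $(c,N)=1$. Let $U(N)$ consist of the elements whose image in $\Z_p[\Z/(N/\ell)\Z]$ vanishes for every prime $\ell\mid N$. The Chinese remainder theorem gives $U(N)=\bigotimes_{\ell^k\|N}U(\ell^k)$.

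Let $\ell\ne p$. The module $U(\ell^k)$ is a direct sum of $k$ pieces. The first consists of the elements of degree $0$ supported on the multiples of $\ell^{k-1}$, and is isomorphic to $\Z_p[(\Z/\ell\Z)^\times]$. For $2\le j\le k$, the $j$th piece is supported on the residues of additive order $\ell^j$, and is isomorphic to the kernel of $\Z_p[(\Z/\ell^j\Z)^\times]\to\Z_p[(\Z/\ell^{j-1}\Z)^\times]$. Since $\ell\in\Z_p^\times$, the ring $\Z_p[(\Z/\ell^k\Z)^\times]$ splits by idempotents into the same pieces. Hence $U(\ell^k)$ is free over this ring on
$$
\alpha_\ell=\gen{\ell^{k-1}}-\gen0+\sum_{j=2}^k\Bigl(\gen{\ell^{k-j}}-\frac1\ell\sum_{i\bmod\ell}\gen{\ell^{k-j}+i\ell^{k-1}}\Bigr).
$$
Put $\alpha=\bigotimes_{\ell\mid M}\alpha_\ell$ and $\Theta_n=\delta(\alpha\otimes\gen1)$. By \eqref{dist}, $\pi\Theta_{n+1}=\Theta_n$.

(a) The number $\chi(\Theta_n)$ is the value of the linear form $\gen g\mapsto\frac N4B_2(g/N)$ on $\sum_{a\in(\Z/N\Z)^\times}\chi(a)\,a\cdot(\alpha\otimes\gen1)$. This element is a tensor product. Its factor at $\ell^k\|M$ is
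$$
\ell^{k-j}\sum_{b\bmod\ell^j}\chi_\ell(b)\gen{\ell^{k-j}b}
\quad\text{or}\quad
\ell^{k-1}\Bigl(\sum_{b\bmod\ell}\gen{\ell^{k-1}b}-\ell\gen0\Bigr),
$$
according as the $\ell$-component $\chi_\ell$ has conductor $\ell^j>1$ or is trivial. In the second case, \eqref{dist} shows that summing over this factor replaces $B_2(x)$ by $\ell^{k-2}(B_2(\ell x)-\ell^2B_2(x))$. This multiplies the remaining sum by $\ell^{k-2}(\chi(\ell)^{-1}-\ell^2)$. Likewise, the factor at $p$ contributes $p^{-n}\chi(p)^{1-n}(\chi(p)^{-1}-p)$ if $\chi_p$ is trivial. If $\chi_p$ has conductor $p^j>1$, it reduces, up to a root of unity, to $p^{j-n}$ times a sum modulo $p^j$. What remains is, up to a root of unity, $\sum_{b\bmod c}\chi(b)B_2(b/c)=B_{2,\chi}/c$, where $c$ is the conductor. This proves (a), and also (b) for $M=1$.

(b) Modulo $\Z_p$, the number $\frac N2B_2(g/N)\equiv\frac{g(g-N)}{2N}+\frac N{12}$ depends only on $g\bmod p^n$. If $M>1$, then $\alpha$ has degree $0$, and so $\Theta_n\in R_n$.

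(c) The module $U(p)$ is generated by $\gen1-\gen0$. For $n=1$, the computation in (a) gives
$$
\chi\bigl(\delta(\alpha\otimes(\gen1-\gen0))\bigr)=\chi(\Theta_1)\frac{1-p^2\chi(p)}{1-p\chi(p)}.
$$
Since $p\nmid p-1$, some element of $R_1$ takes the value $\chi(p)$ at every $\chi$. The fraction is therefore the value of a unit of $R_1$, and $\delta U(Mp)=\Theta_1R_1$.

Next, $U(Np)$ is the direct sum of its parts supported on $p\nmid g$ and on $p\mid g$. The first part is $U(M)$ tensored with the kernel of $\Z_p[(\Z/p^{n+1}\Z)^\times]\to\Z_p[(\Z/p^n\Z)^\times]$, and $\delta$ maps it onto $\Theta_{n+1}K_n$. The second is the image of $U(N)$ under $\gen g\mapsto\gen{pg}$, and $\delta\gen{pg}=\iota\delta\gen g$. Thus
$$
\delta U(Np)=\Theta_{n+1}K_n+\iota\,\delta U(N).
$$
By induction, the elements of degree $0$ in $\delta U(N)$ form the module $\Theta_nI_n$.

The linear conditions of Theorem \ref{thmA} say that $\sum e_g(\gen g+\gen{-g})\in U(N)$. Every even element of $U(N)$ with no $\gen0$-term has this form, since it has no $\gen{N/2}$-term. Also, every even element is $x+(-1)\cdot x$ for some $x\in U(N)$. This is clear for odd $p$, and for $p=2$ it holds because $U(M)$, and hence $U(N)$, is free over $\Z_2[\pm1]$. So the divisors of the products satisfying the linear conditions span $\delta U^0$, where $U^0\subset U(N)$ is the set of elements with no $\gen0$-term. The linear form $\deg\circ\,\delta$ vanishes on $U^0$, because these divisors have principal multiples. By (a) it is nonzero on $U(N)$, so its kernel is exactly $U^0$. Hence $\delta U^0=\Theta_nI_n$, and (c) follows from Lemma \ref{lem:int}.
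\end{proof}

We also need Iwasawa's construction of $p$-adic $L$-functions and the Ferrero--Washington theorem. We state them at $s=-1$.

\begin{theorem}[{\cite[Theorem 7.10, Lemma 7.12 and Section 7.5]{Washington}, \cite{FW}}]\label{thmC}
Let $\chi$ be an even character of conductor dividing $Mq$. There is an element $f_\chi$ of the fraction field of $\Z_p[\chi][[T]]$ such that, for all characters $\psi$ of $\Gamma$ of finite order,
$$
f_\chi(\psi(\gamma)-1)=-\tfrac12L_p(-1,\chi\psi\omega^2)=\tfrac14(1-p\chi\psi(p))B_{2,\chi\psi}.
$$
If $\chi\ne\omega^{-2}$, then $f_\chi$ is a unit times a distinguished polynomial of degree $\lambda_\chi$. If $\chi=\omega^{-2}$, it is a unit divided by $T+1-(1+q)^{-2}$.
\end{theorem}

\section{Properties of $u$ and $d$}\label{sec:ud}

\subsection{Binary systems}
A \emph{system of depth $n$} consists of free $\Z_p$-modules $V_0,\dots,V_n$ of finite rank, with maps $u:V_{k-1}\to V_k$ and $d:V_k\to V_{k-1}$, such that $du=p$, $d$ is surjective, and $u$ is injective modulo $p$. The modules $\Lambda/\Omega_k\Lambda$ form a system. The formulas \eqref{L} make sense for every system. A system with $V_0=0$ can be regarded as one of depth $n-1$, and this does not change $L$.

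In the \emph{binary system with root $\rho$}, a basis of $V_k$ consists of the symbols $w\rho$, where $w$ is a word of length $k$ in two letters $u$ and $b$. The map $u$ adds the letter $u$ on the left, and
$$
d(ux)=px,\qquad d(bx)=x,\qquad d\rho=0.
$$
Let $\mu$ be the linear form defined by $d^kx=\mu(x)\rho$ for $x\in V_k$.

\begin{Lemma}\label{lem:dec}
{\rm(a)} Every system of depth $n$ is a direct sum of binary systems, where a root in $V_j$ generates a summand of depth $n-j$.

{\rm(b)} Let $p$ be odd, let $f$ be distinguished with $1\le\deg f\le p-2$, and put $X=\Lambda/f\Lambda$. Then $\Omega_kX=p^kTX$. For $V_k=\Lambda/\Omega_k\Lambda$, the decomposition and elements $\beta_\rho\in X$ can be chosen so that:
\begin{itemize}
\item each $x\in V_k$ in the summand with root $\rho$ has image $\mu(x)\beta_\rho$ in $V_k/fV_k=X/p^kTX$;
\item the root in $V_0$ is $1$, and $\beta_1=1$;
\item for $j\ge1$, the $\beta_\rho$ with $\rho\in V_j$ span $p^{j-1}TX$ over $\Z_p$.
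\end{itemize}
\end{Lemma}

\begin{proof}
(a) Suppose that a basis $\{x\}$ of $V_{k-1}$ has been constructed. Choose $bx\in V_k$ with $d(bx)=x$. Applying $d$ and then using the injectivity of $u$, we see that the elements $ux$ and $bx$ are independent modulo $p$. Complete them to a basis. After subtracting combinations of the $bx$, the new vectors lie in $\ker d$. They are the roots in $V_k$.

(b) We have $\Phi_k=p+\binom p2\Omega_{k-1}+\dots+\Omega_{k-1}^{p-1}$ and $\Omega_{k-1}^{p-2}X\subset T^{p-2}X\subset pX$. Hence $(\Phi_k-p)X\subset p\Omega_{k-1}X$. So $\Phi_k$ is $p$ times a unit of $X$, and $\Omega_kX=p^kTX$. It also follows that $\Phi_k$ acts as $p$ on $X/p^kTX$.

Follow the construction in (a), and write a bar for images in $X/p^kTX$. If $x$ is a basis vector of $V_{k-1}$ with root $\rho$, then $\overline{ux}=p\mu(x)\beta_\rho$ and $\overline{bx}\equiv\mu(x)\beta_\rho\bmod p^{k-1}TX$. Thus $p\,bx-ux$ has image $0$. These elements and the new roots span $\ker d=\Omega_{k-1}V_k$, so the images of the new roots span $p^{k-1}TX/p^kTX$. We may therefore add a combination of new roots to each $bx$ so that $\overline{bx}=\mu(x)\beta_\rho$. For a new root $\rho'$, let $\beta_{\rho'}$ be any lift of $\overline{\rho'}$. These lifts span $p^{k-1}TX$ by Nakayama's lemma.
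\end{proof}

\subsection{A system of congruences}
Fix $v\ge0$. For a $\Q_p$-valued linear form $h$ on $\bigoplus V_k$ and $x\in V_{n-s}$, put
$$
g_h(x)=p^{-s}h(Lx),\qquad \tilde g_h(x)=p^{-s}h(\tilde Lx).
$$
We call $h$ \emph{integral} if its values lie in $\Z_p$. Define
$$
\theta_n(s)=\min\Bigl(s,\ v-s,\ \Bigl\lfloor\frac{2s+v-n}3\Bigr\rfloor^+\Bigr).
$$
Then $s+\theta_n(s)$ is nondecreasing in $s$, and $\theta_n(s)\le\theta_{n-1}(s)\le\theta_n(s)+1$. For $0\le s\le n$ the definition also gives
\begin{equation}\label{dich}
\theta_n(s)<s\ \Longrightarrow\ \theta_n(s)\ge v-n,
\qquad
\theta_n(s)=s\ge1\ \Longrightarrow\ v-n\ge s.
\end{equation}
The following lemma is the main step towards Theorem \ref{thm3}.

\begin{Lemma}\label{lem:key}
Consider the binary system of depth $n$, and let $y_0,\dots,y_n\in\Q_p$. There is an integral $h$ with
\begin{equation}\label{cong}
g_h(x)\equiv\mu(x)y_s\pmod{p^{v-s}\Z_p}\qquad(0\le s\le n,\ x\in V_{n-s})
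\end{equation}
if and only if $\ord y_s\ge\theta_n(s)$ for all $s$. The same holds with $\tilde g_h$ in place of $g_h$.
\end{Lemma}

\begin{proof}
We use induction on $n$. Put $c=v-n$. Every word is either $u^k$, or $wbu^{j-1}$ for a unique $j\ge1$ and a unique word $w$. Giving $h$ therefore amounts to giving the numbers $h_k=h(u^k\rho)$ and, for $1\le j\le n$, the form $h^{(j)}(w\rho)=h(wbu^{j-1}\rho)$ on the binary system of depth $n-j$. For $0\le s\le k\le n$ set
$$
F(s,k)=p^{k-s}y_s-\sum_{i=s}^kp^{k-i}h_i.
$$
If $x=u^{n-s}\rho$, then $g_h(x)-\mu(x)y_s=-F(s,n)$. If $x=wbu^{j-1}\rho\in V_{n-s}$, then
$$
g_h(x)-\mu(x)y_s=g_{h^{(j)}}(w\rho)-\mu(w\rho)F(s,s+j-1).
$$
By induction, suitable integral forms $h^{(j)}$ exist and \eqref{cong} holds if and only if
\begin{equation}\label{F}
\ord F(s,k)\ge
\begin{cases}
\min\bigl(s,\,v-s,\,\lfloor(s+k+1+c)/3\rfloor^+\bigr),&s\le k<n,\\
v-s,&k=n.
\end{cases}
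\end{equation}
It remains to decide when \eqref{F} has a solution $h_0,\dots,h_n\in\Z_p$.

\emph{Necessity.} By \eqref{F}, $y_s-h_s=F(s,s)$ has valuation at least $\theta_n(s)$. This settles $s=0$. For $1\le s\le k$ we have
$$
y_s=pF(s-1,s-1)+p^{s-k}\bigl(F(s,k)-F(s-1,k)\bigr),
$$
and the first term has valuation at least $\theta_n(s)$. If $\theta_n(s)<s$, take $k=s$. Then \eqref{F} bounds the valuations of both $F(s,s)$ and $F(s-1,s)$ below by $\theta_n(s)$. If $\theta_n(s)=s$, take $k=n$. The second term then has valuation at least $c$, and $c\ge s$ by \eqref{dich}. Thus $\ord y_s\ge\theta_n(s)$. It follows that every solution also satisfies
\begin{equation}\label{hk}
\ord h_s\ge\theta_n(s).
\end{equation}

\emph{Sufficiency.} By linearity we may assume that $y_m=p^\theta$ with $\theta=\theta_n(m)$, and that the other $y_s$ vanish. In each of the three cases below, the $h_k$ not mentioned are $0$.

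If $\theta=v-m$, then $h=0$ is a solution.

If $\theta=m$, take $h_m=p^m$ and, when $m\ge1$, $h_{m-1}=-p^{m-1}$. The only nonzero values of $F$ are $F(s,m-1)=p^{m-1}$ with $s\le m-1$, and they satisfy \eqref{F}.

Otherwise $\theta=\lfloor(2m+c)/3\rfloor^+<\min(m,v-m)$. Then $\theta\ge c$ by \eqref{dich}, and so $m<n$. Take $h_m=p^\theta$ and $h_n=-p^{\theta+n-m}$. The nonzero values of $F$ are of two kinds. For $s<m\le k<n$ we have $F(s,k)=-p^{\theta+k-m}$, which satisfies \eqref{F} because $s+k+1+c\le2m+c+(k-m)$. For $s\ge m$ we have $F(s,n)=p^{\theta+n-m}$, and $\theta+n-m\ge v-m\ge v-s$.

\emph{The case of $\tilde g_h$.} Let $Y=\prod_sp^{\theta_n(s)}\Z_p$, and let $\Sigma$ be the module of pairs $(h,y)$ satisfying \eqref{cong} with $h$ integral. The solutions for $\tilde g_h$ are the pairs $(h,y+py')$ with $(h,y)\in\Sigma$ and $y'_s=\sum_{k\ge s}p^{k-s}h_k$. By \eqref{hk} and the monotonicity of $s+\theta_n(s)$, we have $y'\in Y$. Since $(h,y)\mapsto y$ maps $\Sigma$ onto $Y$, so does $(h,y)\mapsto y+py'$, by Nakayama's lemma.
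\end{proof}

\begin{Lemma}\label{lem:gf}
For $0\le m\le n$ put $\theta^*(m)=\max_{0\le s\le m}\theta_{n-m+s}(s)$. Then
$$
\sum_{s=0}^n(s+\theta_n(s))=\len_vP_n,\qquad
\sum_{m=0}^n\theta^*(m)=-\len_vQ_n.
$$
\end{Lemma}

\begin{proof}
If $P$ is a polynomial with $P(1)=0$, then $\sum_v(\len_vP)t^v=-tP/(1-t)^2$.

The first term in the definition of $P_n$ is $t^2+t^4+\dots+t^{2n}$, and it contributes $\sum_s\min(2s,v)$ to $\len_vP_n$. This exceeds $\sum_s(s+\theta_n(s))$ by the number of pairs $(s,j)$ with $s\le n$ and
$$
\lfloor(2s+v-n)/3\rfloor^+\le j<\min(s,v-s).
$$
Write $s=j+1+i$ and $v-s=j+1+k$. The conditions become $i,j,k\ge0$, $v=2j+i+k+2$ and $n\ge j+3i+k+2$. With weight $t^vz^n$, these pairs have generating function $t^2z^2/\Delta$. This proves the first identity.

The second sum counts the pairs $(m,j)$ with $1\le j\le\theta^*(m)$. Put $l=n-m\ge0$. The condition on $j\ge1$ is that $\max(j,3j+l-v)\le\min(m,v-j)$. With $k=v-2j$ and $i=m-j$, it reads $0\le l\le2k$ and $i\ge(l-k)^+$. Since $v=2j+k$ and $n=j+i+l$, the generating function is
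$$
\frac{t^2z}{(1-t^2z)(1-z)}\sum_{k\ge0}\sum_{l=0}^{2k}t^kz^{l+(l-k)^+}.
$$
Separating $l\le k$ from $l>k$, we find that the double sum is
$$
\frac1{(1-t)(1-tz)}+\frac{tz^3}{(1-tz)(1-tz^3)}=\frac{1-t^2z^3}{(1-t)(1-tz)(1-tz^3)}.
$$
The second identity follows.
\end{proof}

\section{Proof of Propositions}\label{sec:proofs}

\subsection{Proof of Proposition \ref{p:step}}
Suppose first that $\Theta$ is integral. This covers $M>1$, and all components $\chi\ne\omega^{-2}$ when $M=1$. Then $\PP_n=\Theta I_n$ and $H_n=K_n/\Theta K_n$. Since $K_n\subset I_{n+1}\subset K_n+p^2\DD_{n+1}$, the groups $\CC_{n+1}$ and $\DD_{n+1}/\Theta K_n$ agree modulo $p^2$. The latter is isomorphic to $\DD_n\times H_n$, because $\DD_n$ is free over $\Z_p$. This gives the first assertion for these components.

We have $\pi\PP_{n+1}=p^2\PP_n$. So $p^2x\in\PP_{n+1}$ implies $\pi x\in\PP_n$, that is, $\ker[p^2]\subset\ker\pi$. The group $\ker\pi$ is generated by the images of $K_n$ and of $\Theta\pi^{-1}(I_n)$, and the second image is killed by $p^2$. The first image is $H_n$, since the invertibility of $\Theta_n$ gives $K_n\cap\Theta I_{n+1}=\Theta K_n$. Hence $\ker\pi/\ker[p^2]\simeq p^2\ker\pi\simeq p^2H_n$.

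It remains to treat the component $\omega^{-2}$ for $M=1$. We keep the same letters for the components. Here $\DD_n=R_n$, and $\Theta$ is a unit divided by $f=T-a$ with $\ord a=1$. Thus $K_n\subset\Theta K_n$, so $H_n=0$ and $K_n\subset\PP_{n+1}$. By induction, the image of $I_n$ in $R_n/fR_n=\Z/p^n\Z$ is generated by $p^{n-1}$. Therefore $R_n$ has index $p$ in $R_n+\Theta I_n$. In particular $\iota\Theta I_n$ is integral, and it lies in $\PP_{n+1}$. It follows that $\pi\PP_{n+1}=p^2\Theta I_n$ and
$$
\CC_{n+1}\simeq R_n/p^2\Theta I_n.
$$
Both $\ker\pi$ and $\ker[p^2]$ correspond to $(R_n\cap\Theta I_n)/p^2\Theta I_n$. The quotient by $p^2$ is $R_n/p^2(R_n+\Theta I_n)$, which has one cyclic factor of order $p$ and $\rk R_n-1$ of order $p^2$. This accounts for $\epsilon$. \qed

\subsection{Proof of Proposition \ref{p:H}}\label{sec:B}
Let $p^k=p^{n+1}/q$ and $R=\varprojlim R_j$. Then $R=\Lambda[G]$ with $G=(\Z/Mq\Z)^\times/\pm1$, and $K_n=\Omega_{k-1}R/\Omega_kR\simeq R/\Phi_kR$. For $M=1$ the assertion now follows from Theorem \ref{thmC}.

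Let $M>1$ and $X=R/\Theta R$, so that $H_n\simeq X/\Phi_kX$. Let $D\in\Lambda$ be the determinant of $\Theta$ on $R$. For a character $\psi$ of $\Gamma$ of large order $p^j$, we compute the valuation of
$$
D(\psi(\gamma)-1)=\prod_{\chi}\chi\psi(\Theta),
$$
where $\chi$ runs over the characters of $G$. By Lemma \ref{lem:theta} and Theorem \ref{thmC}, the Bernoulli numbers contribute $(\lambda^--1)/\phi(p^j)$.

For $\ell\mid M$, let $M'$ be the prime-to-$\ell$ part of $M$, put $G'=(\Z/M'q\Z)^\times/\pm1$, and write $\ell=\omega(\ell)\gamma^a$. The factor $1-\ell^2\chi\psi(\ell)$ is a unit unless $\chi$ factors through $G'$ and $\chi\omega^2(\ell)$ has $p$-power order. In that case its valuation is $p^{\ord a}/\phi(p^j)$. The number of such $\chi$ is $|G'|/c$, where $c$ is the prime-to-$p$ part of the order of $\ell$ in $G'$. Now $p^{\ord a}|G'|/c$ is the index in $G'\times\Gamma$ of the closed subgroup generated by $\ell$. This is the number of primes of $\Q(\zeta_{Mp^\infty})^+$ above $\ell$.

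The total valuation is therefore $\kappa/\phi(p^j)$. By the Weierstrass preparation theorem, $D$ is a unit times a distinguished polynomial of degree $\kappa$. Hence $X/pX$ has length $\kappa$ over $\F_p[[T]]$. As $\Phi_k\equiv T^{\phi(p^k)}\bmod p$ and $\phi(p^k)>\kappa$, we get $H_n/pH_n\simeq X/pX$. Finally, $H_n$ is a sum of cyclic modules over $\Z_p[\zeta_{p^k}]$, and a summand not killed by $p$ would have $p$-rank $\phi(p^k)>\kappa$. So $pH_n=0$. \qed

\begin{Remark}
Given $p\ge5$ and $n\ge1$, let $M$ be a prime $\ell\equiv1\bmod p^{n+2}$, and let $\psi$ be a character of $\Gamma$ of order $p^n$. Then $\psi(\ell)=1$, so $\ord\psi(\Theta)\ge3$. Since $H_n$ maps onto $\Z_p[\psi]/(\psi(\Theta))$, we have $p^2H_n\ne0$. Thus $\ker\pi\ne\ker[p^2]$ on $\CC_{n+1}$, and $p^2\CC_{n+1}$ is strictly larger than $\CC_n$.
\end{Remark}

\subsection{Proof of Proposition \ref{p:pres}}
Let $N=p^{n+1}$. The Galois orbit of a cusp $a/c$ is determined by $p^j=(c,N)$ and $\pm a\bmod p^j$; see \cite[Section 5]{Brunault}, where the model differs from ours by the Atkin--Lehner involution. So the rational cuspidal divisors form the module $\Z_pO\oplus R'$, where $O$ is the orbit with $j=0$ and $R'=R_1\oplus\dots\oplus R_{n+1}$.

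Let $Z$ be the divisor with coefficient $(c,N)$ at $a/c$. It is the divisor of the weight $12$ form $\eta(N\tau)^{24}$, so $\deg Z=p^{2n}(p^2-1)/2$. Its coefficient at $O$ is $1$. Projection along $Z$ therefore identifies the rational cuspidal divisors of degree $0$ with the elements of $R'$ of degree divisible by $p^{2n}$.

Let $\Sigma$ be the $\Z_p$-span of the divisors $D_g=\operatorname{div}E_g-Z/12$. The degree of $\sum e_gD_g$ is $-p^{2n}\frac{p^2-1}{24}\sum e_g$. It is divisible by $p^{2n}$ exactly when $\sum e_g\in12\Z_p$, provided $\ord(p^2-1)=0$, which always holds. By Theorem \ref{thmB}, Lemma \ref{lem:int} and Hilbert's Theorem 90, the principal divisors thus correspond to the elements of $R'\cap\Sigma$ of degree divisible by $p^{2n}$. The divisor $D_{p^n}$ is integral, so $\deg(R'\cap\Sigma)=p^{2n-\ord3}\Z_p$. Hence the $p$-part of $\CC_1^\Q(N)$ is the kernel of the surjection
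$$
\deg:R'/(R'\cap\Sigma)\longrightarrow\Z/p^{2n-\ord3}\Z.
$$
This map factors through the component $\chi=1$.

It remains to identify $\Sigma$. Write $g=p^sg'$ with $p\nmid g'$, and let $x\in V_{n-s}$ be the $\chi$-component of $[g']^{-1}\in R_{n+1-s}$. By \eqref{order}, the part of $D_g$ in $R_{k+1}$ vanishes for $k<s$. For $k\ge s$ it is
$$
\frac{p^{k+1}}2\sum_{a\in G_{k+1}}B_2\Bigl(\frac{ag'}{p^{k+1-s}}\Bigr)[a]-\frac{p^{k+1}}{12}\sum_{a\in G_{k+1}}[a].
$$
The $\chi$-component of the first term is $f_\chi p^su^sd^{n-k}x$. That of the second is $0$ for $\chi\ne1$, and for $\chi=1$ it is $\frac{1-p}{24}p^{k+1}u^k1=f_1p^{k+1}u^kd^{n-s}x$. So the components of $\Sigma$ are $f_\chi LW$ and $f_1\tilde LW$. \qed

\subsection{Proof of Proposition \ref{p:unit}}
We show by induction on $n$ that every system of depth $n$ satisfies
\begin{equation}\label{gen}
\len_v\coker L=\sum_{j=0}^n(\rk V_j-\rk V_{j-1})\len_vP_{n-j},
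\end{equation}
where $V_{-1}=0$. The induction hypothesis covers systems with $V_0=0$. By Lemma \ref{lem:dec} it is therefore enough to treat the binary system of depth $n$.

The kernels $V_k^0$ of $\mu$ form a system with $V_0^0=0$ and $V_k/V_k^0\simeq\Z_p$. Let $L^0$ be its operator, which is the restriction of $L$. Consider the integral forms $h$, taken modulo $p^v$, that vanish modulo $p^v$ on the image of $L^0$. They form a group of length $(n+1)v+\len_v\coker L^0$. They are exactly the forms satisfying \eqref{cong} for some $y$, and $h$ determines $y_s$ modulo $p^{v-s}$. By Lemma \ref{lem:key}, the image of $h\mapsto y$ has length $\sum_s(v-s-\theta_n(s))$. Its kernel is $\operatorname{Hom}(\coker L,\Z/p^v\Z)$. Hence
$$
\len_v\coker L=\len_v\coker L^0+\sum_{s=0}^n(s+\theta_n(s)),
$$
and \eqref{gen} follows from Lemma \ref{lem:gf}.

The operator $\tilde L$ agrees with $L$ on the $V_k^0$ and on the summands whose root is not in $V_0$. Since Lemma \ref{lem:key} also covers $\tilde L$, the same count applies to it. For $V_k=\Lambda/\Omega_k\Lambda$ the differences of ranks are $\phi(p^j)$. The right side of \eqref{gen} is bounded in $v$, so both cokernels are finite and have the stated type. \qed

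\subsection{Proof of Proposition \ref{p:zero}}
Let $X=\Lambda/f\Lambda$. An integral form $h$ vanishes modulo $p^v$ on $fLW=L(fW)$ exactly when, for every $s$, the form $p^{s-v}g_h$ induces a character
$$
\xi_s:V_{n-s}/fV_{n-s}=X/\Omega_{n-s}X\longrightarrow\Q_p/\Z_p.
$$
All $\xi_s$ vanish exactly when $h$ vanishes modulo $p^v$ on $LW$. So $\len_v\coker(fL)-\len_v\coker L$ is the length of the group of tuples $(\xi_s)$ that occur.

Put $a_n(s)=v-s-\theta_n(s)\ge0$. We always have $a_n(s)\ge v-2s$, and by \eqref{dich} equality holds if $a_n(s)>n-s$. Hence $\min(a_n(s),n-s+e)=a_n(s)-(v-n-s-e)^+$. By Lemma \ref{lem:gf},
\begin{equation}\label{S}
\sum_{s=0}^n\min(a_n(s),n-s+e)=\len_vS_n(e).
\end{equation}

Assume $\lambda\le p-2$, and use the decomposition of Lemma \ref{lem:dec}(b). Lift each $\xi_s$ to a linear map $X\to\Q_p$. On the summand with root $\rho\in V_j$ we must solve \eqref{cong} with $y_s=p^{v-s}\xi_s(\beta_\rho)$. By Lemma \ref{lem:key}, this is possible exactly when the character $\xi_s$ kills $p^{a_{n-j}(s)}\beta_\rho$ for all $s\le n-j$. So the condition on $\xi_s$ is that it kill $p^{a_n(s)}\cdot1$, as well as $p^{j-1+a_{n-j}(s)}TX$ for $1\le j\le n-s$. The exponent $j-1+a_{n-j}(s)$ is nondecreasing in $j$. Thus $\xi_s$ is an arbitrary character of
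$$
X/(p^{a_n(s)}\Z_p+p^{c_s}TX),\qquad c_s=\min(a_{n-1}(s),n-s).
$$
The module $X$ has basis $1,T,\dots,T^{\lambda-1}$, and $TX$ has basis $p^e,T,\dots,T^{\lambda-1}$. The quotient therefore has length $\min(a_n(s),c_s+e)+(\lambda-1)c_s$. Since $a_{n-1}(s)+e\ge a_n(s)$, the minimum equals $\min(a_n(s),n-s+e)$. Summing over $s$ and using \eqref{S} twice, we obtain $\len_vS_n(e)+(\lambda-1)\len_vS_{n-1}(1)$, as required.

Now assume only that $\lambda\le p^m$. It suffices to compare $\len_v$ of the two sides for $v\ge1$ with $4(v-1)\le n-m$. In this range $a_n(s)=a_{n-1}(s)=(v-s)^+\le n-s$. By \eqref{S}, we must show that the tuples $(\xi_s)$ form a group of length $\lambda v(v+1)/2$.

Put $k_0=m+v-1$. The elements $\Omega_m$ and $\Phi_j$ with $j>m$ map $X$ into $pX$, so $\Omega_{k_0}X\subset p^vX$. Since $g_h$ is integral, $\xi_s$ vanishes for $s\ge v$ and is a character of $X/p^{v-s}X$ for $s<v$. This gives the upper bound. As $X/p^{v-s}X$ is a quotient of $V_{k_0}$, the lower bound follows from the following claim.

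\emph{For $k\le k_0$ and integral forms $\eta_0,\dots,\eta_{v-1}$ on $V_k$, there is an integral $h$ with $g_h\equiv\eta_s\circ d^{n-s-k}\bmod p^{v-s}$ on $V_{n-s}$ for all $s<v$.}

To prove this, regard $V_k,\dots,V_n$ as a system of depth $n-k\ge3v-3$, and decompose it. On each summand, $\eta_s\circ d^{n-s-k}$ is an integral multiple of $\mu$, and $\theta_{n-k}(s)=0$ for $s<v$. The multiple is $0$ unless the root lies in $V_k$. So Lemma \ref{lem:key} solves the congruences for this truncated system. Extend the solution $h$ by zero. In the full system, $g_h(x)$ acquires the extra terms $\sum_{i>n-s-k}h(u^sd^ix)$, which form an integral linear function of $d^{n-s-k+1}x\in V_{k-1}$. They can be removed by induction on $k$. \qed

\subsection{Proof of Proposition \ref{p:pole}}
We have $\len_v(fA)=\log_p|A/p^vfA|-\log_p|A/fA|$, so we count the characters of $A/p^vfA$. First let $A=\coker L$. The characters are given by the forms $h$, taken modulo $p^v$, with $h(LW)\subset p^v\Z_p$ and $h(fW)\subset\Z_p$.

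Apply Lemma \ref{lem:dec}(b), with $X=\Z_p$ and $TX=p\Z_p$. The $\beta_\rho$ with $\rho\in V_j$ span $p^j\Z_p$ for every $j\ge0$. The condition $h(fW)\subset\Z_p$ says that $h=h'+h''$, where $h'$ is integral and
$$
h''(x)=\xi_k\mu(x)\beta_\rho,\qquad \xi_k\in p^{-k-1}\Z_p,
$$
for $x\in V_k$ in the summand with root $\rho$. The $\xi_k$ are determined modulo $\Z_p$. The characters with all $\xi_k\in\Z_p$ form a group of length $\len_vA$.

Put $Y_m=p^m\sum_{k\ge m}\xi_k$. If $x\in V_{n-s}$ lies in the summand with root $\rho\in V_j$, then
$$
g_{h''}(x)=\mu(x)\,p^{-j}\beta_\rho\,Y_{s+j}.
$$
By Lemma \ref{lem:key}, a suitable $h'$ exists exactly when
\begin{equation}\label{Y}
\ord Y_{s+j}\ge\theta_{n-j}(s)\qquad(s,j\ge0,\ s+j\le n),
\end{equation}
that is, when $\ord Y_m\ge\theta^*(m)$ for all $m$. We have $0\le\theta^*(m)\le m$, so these inequalities already imply $\xi_k\in p^{-k-1}\Z_p$. Hence
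$$
\log_p|A/p^vfA|=\len_vA+\sum_{m=0}^n(m-\theta^*(m)).
$$
For $v=0$ all $\theta^*(m)$ vanish. Subtracting this case and using Lemma \ref{lem:gf}, we get $\len_v(fA)=\len_vA+\len_vQ_n$.

For $A=\coker\tilde L$, only the summand with root $1$ changes. There $Y_s$ is replaced by
$$
Y_s+\sum_{k\ge s}p^{2k-s+1}\xi_k=(1+p)Y_s+(p^2-1)\sum_{k>s}p^{k-s-1}Y_k.
$$
The conditions \eqref{Y} with $j\ge1$ are unchanged, and they give $\ord Y_k\ge\theta_{n-k+s}(s)\ge\theta_n(s)$ for $k>s$. In their presence, the condition from the root $1$ is again $\ord Y_s\ge\theta_n(s)$. So the count is the same. \qed

\end{document}
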